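\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{state}[theorem]{Statement}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
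\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bO}{\overline{\Omega}}
\newcommand{\dO}{\partial\Omega}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\title{Nodal domains of sums of eigenfunctions:\\ the extended Courant property is generically false}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent Keywords: Sums of eigenfunctions, Nodal domain, Courant--Herrmann conjecture, Generic metric, Generic domain.\\[5pt]
\noindent MSC~2020: 35P05, 35B05, 58J50.

\begin{abstract}
By a theorem of Sturm, a linear combination of the first $n$ eigenfunctions of a vibrating string has at most $n$ nodal intervals. Courant and Hilbert stated the same bound in every dimension. Particular counterexamples are known, and Arnold asserted that the bound fails for a generic metric on the $2$-sphere.

We prove that it fails for an open dense set of metrics on every compact manifold of dimension at least two. It also fails for an open dense set of smooth plane domains, with the Dirichlet or the Neumann condition. No other function of $n$ can replace the bound: any prescribed rate of growth is exceeded on a residual set. Moreover, every metric and every smooth plane domain has arbitrarily small $C^\infty$ perturbations for which a finite sum of eigenfunctions has infinitely many nodal domains. The proof uses a fixed point argument which turns the approximation of a given function by sums of eigenfunctions into an equality.
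\end{abstract}

\section{Introduction}\label{S-intro}

In a memoir published in 1836, Sturm \cite{Sturm} showed that his oscillation theory applies to sums of eigenfunctions. His upper bound reads as follows.

\begin{theorem}[Sturm, 1836]\label{T-sturm}
A nontrivial linear combination of the first $n$ Dirichlet eigenfunctions of $-\frac{d^2}{dx^2}+q$ in $]0,1[$ vanishes at most $(n-1)$ times in this interval.
\end{theorem}

B\'erard and Helffer \cite{BH-G} recount the history of this theorem, and prove it by a method which Gelfand had proposed. Gelfand's interest, and Arnold's, came from the corresponding question in higher dimensions.

Let $M$ be a compact connected smooth manifold of dimension $d\ge 2$, with a Riemannian metric $g$. If $M$ has a boundary, we fix either the Dirichlet or the Neumann condition. Let $\lambda_1(g)<\lambda_2(g)\le\cdots$ be the eigenvalues of $-\Delta_g$, and let $\cL_n(g)$ be the sum of the eigenspaces with eigenvalue at most $\lambda_n(g)$. The \emph{nodal domains} of a function $f$ are the connected components of $\{f\ne0\}$ in the interior of $M$. We denote their number by $\beta_0(f)$, and we set
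$$
\nu_n(g)=\sup\{\beta_0(f) ~|~ f\in\cL_n(g)\}\in\N\cup\{\infty\}\,.
$$
Courant's theorem gives $\beta_0(f)\le n$ when $f$ is an eigenfunction associated with $\lambda_n(g)$. The following assertion appears in a footnote of \cite[p.~454]{CH}. It is known as the \emph{Courant--Herrmann conjecture}, or the \emph{extended Courant property}.

\begin{state}\label{T-ecp}
For every $n\ge1$, one has $\nu_n(g)\le n$.
\end{state}

Arnold related this statement to Hilbert's 16th problem, see \cite{Arn}. It is true for the round projective plane, and Viro \cite{Vir} showed that it is false for the round $\R\mathrm{P}^3$. As reported in the introduction of \cite{BH-L}, Arnold also asserted that it is false for a \emph{generic} metric on the sphere $\mathbb{S}^2$. We know of no proof of this assertion in the literature.

Later work has produced particular counterexamples. Gladwell and Zhu \cite{GZ} studied plane domains numerically. B\'erard and Helffer \cite{BH-I,BH-II,BH-L} treated, among others, domains with cracks, the equilateral triangle, and some smooth convex domains. Buhovsky, Logunov and Sodin \cite{BLS} constructed a Liouville metric on the $2$-torus for which a sum of two eigenfunctions has infinitely many nodal domains. B\'erard, Charron and Helffer \cite{BCH} obtained such metrics arbitrarily close to the flat torus and to the round sphere; see also Koirala \cite{Koi}. These examples rest on symmetry, on separation of variables, or on a singular perturbation. They leave open the possibility that Statement~\ref{T-ecp}, or a version with a larger bound, holds for most metrics or domains.\medskip

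We prove Arnold's assertion on every manifold and for plane domains, and we show that a larger bound does not help. Let $\cX$ be any one of the following Baire spaces, equipped with the $C^\infty$ topology.
\begin{enumerate}
\item[(a)] The space of smooth metrics on $M$.
\item[(b)] A conformal class of smooth metrics on $M$, when $d=2$.
\item[(c)] The space of smooth embeddings $\Phi:\bO_0\to\R^2$, where $\Omega_0\subset\R^2$ is a bounded connected open set with smooth boundary. To $\Phi$ we attach the Euclidean Laplacian of $\Phi(\Omega_0)$, with the chosen boundary condition.
\end{enumerate}

\begin{theorem}\label{T-main}
The following assertions hold in each of the cases \emph{(a), (b), (c)}.
\begin{enumerate}
\item On a dense subset of $\cX$, some finite sum of eigenfunctions has infinitely many nodal domains.
\item Statement~\ref{T-ecp} is false on an open dense subset of $\cX$.
\item For any function $F:\N\to\,]0,\infty[$, there is a residual subset of $\cX$ on which
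$$
\limsup_{n\to\infty}\frac{\nu_n}{F(n)}=\infty\,.
$$
\end{enumerate}
In Assertions~2 and 3, it suffices to use indices $n$ with $\lambda_n<\lambda_{n+1}$, for which the span of the first $n$ eigenfunctions is unambiguous.
\end{theorem}

For metrics, the perturbation can be localized, and its size decreases faster than any power of $n$.

\begin{theorem}\label{T-metric}
Let $g_0$ be a smooth metric on $M$, let $W\subset M$ be a nonempty open set, and let $k,N\ge1$. There is a constant $C$ such that, for all large $n$, there exists a smooth metric $g_n$ with
$$
g_n=g_0 \text{ outside } W,\qquad \|g_n-g_0\|_{C^k}\le C\,n^{-N},\qquad \nu_n(g_n)=\infty\,.
$$
When $d=2$, the metric $g_n$ is conformal to $g_0$.
\end{theorem}

On a closed surface, the sum of eigenfunctions can be prescribed everywhere.

\begin{theorem}\label{T-real}
Let $M$ be a closed surface, and let $u\in C^\infty(M)$. Assume that the Hessian of $u$ has rank at least one at each critical point. Then the metrics for which $u$ is a finite sum of eigenfunctions are dense in the $C^\infty$ topology.
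\end{theorem}

\begin{remarks}\label{R-intro}
(i) Positivity of the boundary curvature is an open condition. Theorem~\ref{T-main} therefore holds within the class of convex plane domains whose boundary has positive curvature. The same applies to any open class of metrics, for example those with negative curvature.\\
(ii) Genericity is understood in the sense of Baire. We do not treat Euclidean domains of dimension $d\ge3$.\\
(iii) The sums which we construct are very small on most of their nodal domains. This agrees with \cite{BP3S2}, where a bound of Courant's type is proved for the nodal domains on which the sum exceeds a given threshold.
\end{remarks}

Our strategy is to begin with a function $u$ which has infinitely many nodal domains, such as $y^2+p(x)$ with $p$ flat and oscillating, and to truncate its eigenfunction expansion. The error is small, but it may destroy all but finitely many of the nodal domains. We cancel it by changing the metric, or the domain. This changes the eigenfunctions, and we are led to a fixed point problem. Schauder's theorem applies because eigenfunctions are more regular than the coefficients of the operator. No information on individual eigenfunctions is needed.

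The idea of reading a conformal factor off a prescribed function, and the use of flat oscillating functions, come from \cite{JN,BLS,BCH}, where a single eigenfunction is obtained by separation of variables. Agrachev, Da Ponte, Lerario and Testa \cite{ADLT} have recently shown how to realize small deformations of a given eigenfunction by perturbing the metric. In our setting, $u$ need not be close to any eigenfunction.\medskip

Section~\ref{S-not} fixes the notation, and Section~\ref{S-prel} contains two preliminary lemmas. In Section~\ref{S-met}, we carry out the strategy for metrics, where the correction is explicit, and we prove Theorems~\ref{T-metric} and \ref{T-real}. In Section~\ref{S-dom}, we treat plane domains, where the correction solves an equation on the boundary. Theorem~\ref{T-main} is deduced in Section~\ref{S-gen}.

\section{Notation}\label{S-not}

Functions are real valued, except for holomorphic functions and Fourier modes. We write $A_g=-\Delta_g$, and we denote by $H^s$ the Sobolev spaces based on $L^2$. If $s>d/2$ is an integer, multiplication by an element of $H^s$ is bounded on $H^j$ for $0\le j\le s$. For elliptic regularity, traces, and Schauder's fixed point theorem, we refer to \cite{GT,LM}.

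We fix a continuous function $\chi:[0,\infty[\,\to[0,1]$, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty[$. If $A\ge0$ is self-adjoint with compact resolvent, then $\chi(A/\Lambda)v$ is a finite sum of eigenfunctions of $A$, with eigenvalues less than $\Lambda$.

We shall use the smooth $2\pi$-periodic function
\begin{equation}\label{E-p}
p_0(x)=\exp(-1/\sin^2x)\,\sin(1/\sin x)\,,\qquad p_0=0 \text{ on } \pi\Z\,.
\end{equation}
There is a sequence $1>t_1>t_2>\cdots>0$ such that $p_0(t_i)>0$, and such that $p_0$ takes a negative value in each interval $]t_{i+1},t_i[$.

In the Dirichlet case, let $\omega$ be a smooth defining function of $\partial M$, positive in the interior. In the other cases, let $\omega=1$. If $f\in C^1(M)$ satisfies the boundary condition, then $f/\omega$ extends continuously to $M$, and $\|f/\omega\|_{C^0}\le C\|f\|_{C^1}$.

\begin{definition}\label{D-trap}
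Let $r\in\N\cup\{\infty\}$. We say that $f$ has $r$ \emph{traps} if there are $r$ pairwise disjoint open subsets $B_i$ of $M$ such that $f$ is negative somewhere in $B_i$, and $f/\omega>0$ on $\overline{B_i}\setminus B_i$. The sets $B_i$ are allowed to meet $\partial M$.
\end{definition}

A negative nodal domain which meets $B_i$ is contained in $B_i$. Hence a function with $r$ traps has at least $r$ nodal domains.

\section{Truncation and stability}\label{S-prel}

Fix a smooth metric $g_0$, with gradient $\nabla$, divergence $\dv$ and measure $dv_0$, and write $A_0=A_{g_0}$. We consider operators of the form
\begin{equation}\label{E-A}
Av=-\rho^{-1}\dv(a\nabla v)\,,
\end{equation}
acting in $L^2(\rho\,dv_0)$ with the chosen boundary condition. Here $\rho$ is a positive function, and $a$ is a positive symmetric endomorphism of $TM$, equal to the identity near $\partial M$.

\begin{lemma}[Truncation lemma]\label{L-trunc}
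Let $m$ be an integer with $2m-2>d/2$. There are a neighborhood $\cU$ of $(1,\mathrm{Id})$ in $H^{2m-2}\times H^{2m-1}$, and a constant $C$, such that the following assertions hold for the operators \eqref{E-A} with $(\rho,a)\in\cU$.
\begin{enumerate}
\item For $0\le j\le 2m-2$, the operator $A:H^{j+2}\to H^j$ has norm at most $C$, and depends continuously on $(\rho,a)$.
\item Let $z\in L^2$, $v=(1+A)^{-m}z$, and $\Lambda\ge1$. Then,
\begin{equation}\label{E-trunc}
\|v-\chi(A/\Lambda)v\|_{H^j}\le C\,\Lambda^{\frac j2-m}\,\|z\|_{L^2}\quad\text{for } 0\le j\le2m\,.
\end{equation}
\item For fixed $\Lambda$, the function $v-\chi(A/\Lambda)v\in H^{2m}$ depends continuously on $(\rho,a,z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Assertion~1} follows from the multiplication property of Sobolev spaces.

\emph{Assertion~2.} The operator $1+A_0$ is an isomorphism onto $H^j$ from the space of functions in $H^{j+2}$ which satisfy the boundary condition. If $\cU$ is small enough, the same is true of $1+A$ for $0\le j\le2m-2$, with an inverse which is uniformly bounded and continuous in $(\rho,a)$. In particular, $A$ is self-adjoint, and $(1+A)^{-m}:L^2\to H^{2m}$ is uniformly bounded and continuous in $(\rho,a)$. The norms of the spaces $L^2(\rho\,dv_0)$ are uniformly equivalent. We now write
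$$
v-\chi(A/\Lambda)v=(1+A)^{-m}\big(1-\chi(A/\Lambda)\big)z\,.
$$
This gives \eqref{E-trunc} for $j=2m$. The spectral theorem gives it for $j=0$, and the other cases follow by interpolation.

\emph{Assertion~3.} We have $\chi(A/\Lambda)=\varphi\big((1+A)^{-1}\big)$, with $\varphi$ continuous on $[0,1]$. Approximating $\varphi$ uniformly by polynomials, we see that $\chi(A/\Lambda)$ is norm continuous in $(\rho,a)$, as an operator in $L^2$. The assertion follows from the last displayed formula.
\end{proof}

\begin{remark}\label{R-dom}
Let $v$ be a smooth function which vanishes near $\partial M$ or, in the Neumann case, is constant near $\partial M$. By Assertion~1, $v$ lies in the domain of $A^m$, and $z=(1+A)^mv$ is bounded in $L^2$ and continuous in $(\rho,a)\in\cU$. The lemma therefore applies to $v$.
\end{remark}

\begin{lemma}[Stability lemma]\label{L-stab}
Let $n,r\in\N$. The set of smooth metrics $g$ such that $\lambda_n(g)<\lambda_{n+1}(g)$, and such that $\cL_n(g)$ contains a function with $r$ traps, is open.
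\end{lemma}

\begin{proof}
Let $g$ be such a metric, let $f\in\cL_n(g)$ have $r$ traps, and let $g'\to g$ in $C^\infty$. The quadratic forms have a common domain and their coefficients converge uniformly, so that the resolvents converge in norm in $L^2$. The spectral gap persists, and the spectral projection $f'$ of $f$ onto $\cL_n(g')$ tends to $f$ in $L^2$. By elliptic estimates, $f'$ remains bounded in $C^2(M)$, and hence $f'\to f$ in $C^1(M)$. It follows that $f'/\omega\to f/\omega$ uniformly. Since the sets $\overline{B_i}\setminus B_i$ are compact, the $r$ traps of $f$ are traps of $f'$ when $g'$ is close to $g$.
\end{proof}

\section{Perturbing the metric}\label{S-met}

\subsection{Prescribing a sum of eigenfunctions on an open set}

\begin{proposition}\label{P-loc}
Let $g_0$ be a smooth metric. Let $u,\eta\in C^\infty(M)$ vanish near $\partial M$, and assume that $\Delta_{g_0}u$ does not vanish on $\Sigma=\supp\eta$. If $d\ge3$, assume in addition that
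\begin{enumerate}
\item[\emph{(i)}] there is a smooth vector field $X$ with $X\ne0$ and $Xu=0$ near $\Sigma$;
\item[\emph{(ii)}] $du$ does not vanish on $\Sigma\cap\supp(1-\eta)$.
\end{enumerate}
Let $k,N\ge1$. There is a constant $C$ such that, for all large $\Lambda$, there exist a smooth metric $g$, and a finite sum $f$ of eigenfunctions of $A_g$ with eigenvalues less than $\Lambda$, which satisfy
$$
f=u \text{ on } \{\eta=1\}\,,\qquad \|g-g_0\|_{C^k}+\|f-u\|_{C^k}\le C\Lambda^{-N}.
$$
The metric $g$ equals $g_0$ outside $\Sigma$, and it is conformal to $g_0$ if $d=2$.
\end{proposition}

\begin{proof}
Choose integers $j>k+d/2$ and $m\ge j/2+N$, and let $s=2m-1$. Set $h_0=(1+A_0)u$, and let $B$ be a small closed ball with center $h_0$ in $H^s$.\smallskip

\emph{Step~1. The metric associated with $h\in B$.} Define
\begin{equation}\label{E-f}
v=(1+A_0)^{-1}h\,,\qquad f=v+\eta\,(u-v)\,,\qquad \rho=1+\frac{(1+A_0)f-h}{h-f}\,.
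\end{equation}
The numerator of the fraction is $(1+A_0)\big(\eta(u-v)\big)$, and it is supported in $\Sigma$. The denominator is uniformly close to $A_0u$, so that it is bounded away from zero in a fixed neighborhood of $\Sigma$. The function $\rho$ is thus well defined, with $\rho=1$ outside $\Sigma$. The function $f$ satisfies the boundary condition, it equals $u$ on $\{\eta=1\}$, and
\begin{equation}\label{E-rho}
A_0f=\rho\,(h-f)\quad\text{on } M\,.
\end{equation}

If $d=2$, we take $a=\mathrm{Id}$. If $d\ge3$, we choose a smooth function $\theta$, equal to $1$ on $\Sigma\cap\supp(1-\eta)$ and supported in $\{du\ne0\}$. Near $\Sigma$, we set
$$
Y=X-\theta\,\frac{Xf}{\langle\nabla u,\nabla f\rangle}\,\nabla u\,,\qquad
a\,\xi=\xi+(\rho^{d-2}-1)\,\frac{\langle Y,\xi\rangle}{|Y|^2}\,Y\,,
$$
and we extend $a$ by the identity. The field $Y$ is close to $X$ near $\Sigma$, and hence does not vanish there. Furthermore, $Yf=0$ on $\Sigma$. Indeed, this is clear where $\theta=1$, and near any other point of $\Sigma$ we have $f=u$, so that $Xf=0$. In every dimension, we obtain
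\begin{equation}\label{E-a}
a\nabla f=\nabla f\,,\qquad \det a=\rho^{d-2}.
\end{equation}

Define the metric $g=g(h)$ by $g(\xi,\xi')=\rho\,g_0(a^{-1}\xi,\xi')$. Its gradient is $\rho^{-1}a\nabla$, and its measure is $\rho^{d/2}(\det a)^{-1/2}dv_0=\rho\,dv_0$. Therefore $A_g$ is the operator \eqref{E-A}. From \eqref{E-rho} and \eqref{E-a}, we obtain
\begin{equation}\label{E-key}
(1+A_{g})f=h\,.
\end{equation}

The triple $(f,\rho,a)$ is obtained from $h$ by bounded linear operations, products, and divisions by nonvanishing functions. It depends smoothly on $h$ near $h_0$, both in $H^s$ and in $H^j$, and it equals $(u,1,\mathrm{Id})$ when $h=h_0$. If $B$ is small enough, we therefore have $(\rho,a)\in\cU$, and
\begin{equation}\label{E-lip}
\|g-g_0\|_{H^j}+\|f-u\|_{H^j}\le C\,\|h-h_0\|_{H^j}\,.
\end{equation}

\emph{Step~2. The fixed point.} For $h\in B$, let
$$
P_\Lambda(h)=\chi\big(A_{g(h)}/\Lambda\big)\,h_0\,.
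$$
By Lemma~\ref{L-trunc} and Remark~\ref{R-dom}, the map $P_\Lambda:B\to H^s$ is continuous, and
$$
\|P_\Lambda(h)-h_0\|_{H^{s+1}}\le C\,,\qquad \|P_\Lambda(h)-h_0\|_{H^{s}}\le C\Lambda^{-1/2},
$$
with $C$ independent of $h$ and $\Lambda$. For large $\Lambda$, the image of $P_\Lambda$ is thus a relatively compact subset of $B$. By Schauder's theorem, $P_\Lambda$ has a fixed point $h$.

The function $h=P_\Lambda(h)$ is a finite sum of eigenfunctions of $A_{g(h)}$, with eigenvalues less than $\Lambda$. By \eqref{E-key}, so is $f$. Inequality \eqref{E-trunc} gives $\|h-h_0\|_{H^j}\le C\Lambda^{-N}$. The required estimate follows from \eqref{E-lip} and the inclusion $H^j\subset C^k$.\smallskip

\emph{Step~3. Smoothness.} We have $h\in C^{1,\alpha}$ for some $\alpha\in\,]0,1[$. Assume that $h\in C^{t,\alpha}$, with $t\ge1$. Then $f\in C^{t+2,\alpha}$ by \eqref{E-f}, and $\rho,a\in C^{t,\alpha}$. By Schauder's regularity theory, the eigenfunctions of \eqref{E-A} are in $C^{t+1,\alpha}$, and hence so is $h$. By induction, $h$, $f$ and $g$ are smooth.
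\end{proof}

\subsection{Proof of Theorem~\ref{T-metric}}\label{SS-metric}

A ball contained in $W\setminus\partial M$ contains an embedded torus $\mathbb{T}^{d-1}$, where $\mathbb{T}=\R/2\pi\Z$. Let $(x_1,\dots,x_{d-1},y)\in\mathbb{T}^{d-1}\times\,]-1,1[$ be coordinates in a tubular neighborhood. Choose $\zeta\in C_c^\infty(]-1,1[)$, equal to $1$ on $[-\frac12,\frac12]$, and define
$$
u=\zeta(y)\,\big(y^2+\varepsilon\,p_0(x_1)\big)\,,
$$
extended by zero. Since $\Delta_{g_0}(y^2)=2|\nabla y|^2+2y\,\Delta_{g_0}y$, we can choose $\delta\in\,]0,\frac14[$, and then $\varepsilon>0$, such that
$$
\Delta_{g_0}u>0 \text{ on } \{|y|\le2\delta\}\,,\qquad \varepsilon\,\|p_0\|_{C^0}<\delta^2.
$$
Let $\eta=\eta(y)$ be equal to $1$ for $|y|\le\delta$, and to $0$ for $|y|\ge2\delta$. The assumptions of Proposition~\ref{P-loc} are satisfied, with $X=\partial_{x_2}$ when $d\ge3$.

The resulting sum of eigenfunctions $f$ equals $y^2+\varepsilon p_0(x_1)$ for $|y|\le\delta$. It has infinitely many traps, namely the sets
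$$
B_i=\{t_{i+1}<x_1<t_i\,,\ |y|<\delta\}\,.
$$
Take $\Lambda=\lambda_n(g_0)/3$, and call $g_n$ the corresponding metric. For large $n$, the min-max principle gives $\lambda_n(g_n)>\Lambda$, so that $f\in\cL_n(g_n)$. By Weyl's law, $\Lambda\ge c\,n^{2/d}$. Since the exponent in Proposition~\ref{P-loc} is arbitrary, the theorem follows.\hfill\qed

\subsection{Proof of Theorem~\ref{T-real}}

Let $g_0$ be any metric, and let $k\ge1$. At a critical point, $\Delta_{g_0}u$ is the trace of the Hessian. A nonzero symmetric $2\times2$ matrix with zero trace is invertible. The critical points at which $\Delta_{g_0}u=0$ are therefore nondegenerate. They form a compact discrete set, which is finite. We perturb $g_0$ slightly in small disks around these points, chosen so as to contain no other critical point. We may then assume that $\Delta_{g_0}u\ne0$ on the whole critical set.

Choose $\eta$ supported in $\{\Delta_{g_0}u\ne0\}$, and equal to $1$ on an open neighborhood $O$ of the critical set. Proposition~\ref{P-loc} gives metrics $g$, and finite sums of eigenfunctions $f$, with $f=u$ on $O$, such that $(g,f)\to(g_0,u)$ in $C^{k+2}$ as $\Lambda\to\infty$.

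We conclude by Moser's homotopy method \cite{Mos}. Let $u_t=u+t(f-u)$, for $0\le t\le1$. When $\Lambda$ is large, $|\nabla u_t|$ is bounded away from zero outside $O$. The vector field
$$
V_t=-(f-u)\,\frac{\nabla u_t}{|\nabla u_t|^2}\,,
$$
extended by zero on $O$, is smooth, and tends to zero in $C^{k+1}$. Its flow $\Theta_t$ satisfies $\frac{d}{dt}(u_t\circ\Theta_t)=0$, so that $u=f\circ\Theta_1$. Hence $u$ is a finite sum of eigenfunctions for the metric $\Theta_1^*g$, which tends to $g_0$ in $C^k$.\hfill\qed

\begin{example}
Let $Z$ be a closed subset of the circle $\{y=0\}$ of Subsection~\ref{SS-metric}, on a closed surface. Choose a smooth function $p\ge0$ on this circle, with zero set $Z$. Extend $y^2+p(x)$ from $\{|y|\le\frac12\}$ to a smooth function which is positive outside this annulus, and has only nondegenerate critical points there. By Theorem~\ref{T-real}, for a dense set of metrics, $Z$ is the entire zero set of a finite sum of eigenfunctions. For instance, $Z$ can be a Cantor set.
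\end{example}

\section{Perturbing a plane domain}\label{S-dom}

In a Euclidean domain, sums of eigenfunctions are analytic, and cannot be prescribed on an open set. We prescribe their Cauchy data instead. The nodal domains will accumulate at a point of the boundary.

\subsection{Notation}

Let $\Omega\subset\R^2=\mathbb{C}$ be a bounded connected open set with \emph{analytic} boundary. We treat both boundary conditions together, by setting
$$
\kappa=1 \text{ in the Dirichlet case},\qquad \kappa=0 \text{ in the Neumann case}.
$$

Parametrize each component of $\dO$ by arc length $x\in\R/\ell\Z$, with $\Omega$ on the left, and extend the parametrization holomorphically. We obtain conformal coordinates $x+iy$ in a collar of $\dO$, with $y>0$ in $\Omega$. The area element is $J\,dx\,dy$, with $J=1$ on $\dO$, and $\Delta=J^{-1}(\partial_x^2+\partial_y^2)$. On $\dO$, $\partial_y$ is the inner normal derivative. After shrinking the collar, we extend $y$ to a smooth function on $\bO$, positive in $\Omega$. Note that $y$ is harmonic near $\dO$. We also fix a smooth cutoff function $\theta(y)$, supported in the collar and equal to $1$ near $\dO$.

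Let $K$ be the operator of harmonic extension, and let $G$ be the inverse of $-\Delta$ with the \emph{Dirichlet} condition, whatever the value of $\kappa$. Define
$$
Tv=\partial_y(Gv)\big|_{\dO}\,.
$$
Green's formula reads
\begin{equation}\label{E-green}
\int_{\dO}(Tv)\,\tau=\int_\Omega v\,K\tau\,.
\end{equation}
For a function $c$ on $\bO$, we introduce the following operators on $\dO$,
\begin{equation}\label{E-S}
S_c\,\tau=T\big(y^\kappa\,c\,K\tau\big)\,,\qquad Q=(1-4\,\partial_x^2)^{\frac{1+\kappa}{2}}.
\end{equation}
We shall use Hardy's inequality in the following form: for any integer $r\ge0$, division by $y$ is bounded from $H^{r+1}(\Omega)\cap H^1_0(\Omega)$ to $H^r(\Omega)$.

\subsection{An elliptic operator on the boundary}

\begin{lemma}\label{L-S}
The operators $T$ and $S_c$ have the following properties.
\begin{enumerate}
\item For any integer $r\ge0$, the map $v\mapsto T(y^\kappa v)$ is bounded from $H^r(\Omega)$ to $H^{r+\frac12+\kappa}(\dO)$.
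\item If $c\in C^\infty(\bO)$, then $QS_c-c|_{\dO}$ is bounded from $H^\mu(\dO)$ to $H^{\mu+1}(\dO)$, for all $\mu$.
\item Let $t\ge3$ be an integer, and let $b\in H^t(\Omega)$ have no zero on $\dO$. If $\tau\in H^{t-\frac32}(\dO)$ and $S_b\,\tau\in H^{t+\frac12+\kappa}(\dO)$, then $\tau\in H^{t-\frac12}(\dO)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Assertion~1.} For $\kappa=0$, this follows from $Gv\in H^{r+2}(\Omega)$ and the trace theorem. For $\kappa=1$, let $z=Gv$. The function $yz$ has zero Cauchy data, so that $T\big(\Delta(yz)\big)=0$. This means that
$$
T(yv)=T\big(2\,\nabla y\cdot\nabla z+z\,\Delta y\big)\,.
$$
The function in parentheses is in $H^{r+1}(\Omega)$, and we apply the first case.\smallskip

\emph{Assertion~2.} Let $e_\xi$ be equal to $e^{i\xi x}$ on one component of $\dO$, with $\xi\in\frac{2\pi}{\ell}\Z$, and to zero on the other components. Write $\langle\xi\rangle=1+|\xi|$. The Laplacian of $\theta(y)e^{i\xi x-|\xi|y}$ is exponentially small as $|\xi|\to\infty$, together with all its derivatives. Hence,
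$$
Ke_\xi=\theta(y)\,e^{i\xi x-|\xi|y}+O(\langle\xi\rangle^{-\infty})\quad\text{in } C^\infty(\bO)\,.
$$
By \eqref{E-green}, the matrix entries of $S_c$ are
$$
\int_{\dO}(S_c\,e_\xi)\,\overline{e_{\xi'}}=\int_\Omega y^\kappa c\;Ke_\xi\;\overline{Ke_{\xi'}}\,.
$$
The remainders contribute $O(\langle\xi\rangle^{-\infty}\langle\xi'\rangle^{-\infty})$, and there is no other contribution when $e_\xi$ and $e_{\xi'}$ belong to different components. When they belong to the same component, the main term is
$$
\int_0^\infty y^\kappa\,e^{-(|\xi|+|\xi'|)y}\Big(\int_0^\ell\theta^2\,cJ\,e^{i(\xi-\xi')x}\,dx\Big)\,dy\,.
$$
Let $\hat c(\xi)=\int_0^\ell c(x,0)e^{-i\xi x}dx$. The inner integral is $\hat c(\xi'-\xi)+O(y\,\langle\xi-\xi'\rangle^{-\infty})$. For $(\xi,\xi')\ne(0,0)$, the main term is therefore
$$
\frac{\hat c(\xi'-\xi)}{(|\xi|+|\xi'|)^{1+\kappa}}+O\Big(\frac{\langle\xi-\xi'\rangle^{-\infty}}{(|\xi|+|\xi'|)^{2+\kappa}}\Big)\,.
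$$
Applying $Q$ multiplies this expression by $(1+4\xi'^2)^{\frac{1+\kappa}2}$. Since $\big|\,|\xi|-|\xi'|\,\big|\le|\xi-\xi'|$, the matrix entries of $QS_c-c|_{\dO}$ are $O(\langle\xi'\rangle^{-1}\langle\xi-\xi'\rangle^{-\infty})$. We conclude by Schur's test.\smallskip

\emph{Assertion~3.} Let $r\in\{t-1,t\}$. By Assertion~1, for any $c\in H^t(\Omega)$, the operator $QS_c$ is bounded in $H^{r-\frac12}(\dO)$, with norm at most $C\|c\|_{H^t}$. Take $c$ smooth and close to $b$ in $H^t(\Omega)$. Multiplication by $1/c$ is bounded in $H^{r-\frac12}(\dO)$, uniformly as $c\to b$. We can thus fix $c$ such that
$$
L=c|_{\dO}+QS_{b-c}
$$
is invertible both in $H^{t-\frac32}(\dO)$ and in $H^{t-\frac12}(\dO)$. By Assertion~2,
$$
L\tau=QS_b\,\tau-(QS_c-c|_{\dO})\,\tau\in H^{t-\frac12}(\dO)\,,
$$
and the assertion follows.
\end{proof}

\subsection{Prescribing the Cauchy data of a sum of eigenfunctions}

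By the Cauchy--Kovalevskaya theorem, followed by a cutoff, there exists $u\in C^\infty(\bO)$ such that
\begin{equation}\label{E-u}
\Delta u=y^\kappa \text{ near } \dO\,,\qquad u=\partial_yu=0 \text{ on } \dO\,.
\end{equation}
It satisfies $\partial_y^{2+\kappa}u=1$ on $\dO$. We set $h_0=-\Delta u$, so that
$$
u=Gh_0\,,\qquad Th_0=0\,,\qquad h_0=-y^\kappa \text{ near } \dO\,,\qquad \Delta h_0\in C_c^\infty(\Omega)\,.
$$

\begin{proposition}\label{P-dom}
Let $p\in C^\infty(\dO)$, $k\ge3$, and $\gamma>0$. For all small $\varepsilon>0$, there exist a smooth embedding $\Phi:\bO\to\mathbb{C}$, holomorphic in $\Omega$, and a function $f\in C^\infty(\bO)$, with the following properties.
\begin{enumerate}
\item $\|\Phi-\mathrm{Id}\|_{C^k}+\|f-u\|_{C^k}<\gamma$.
\item The function $f\circ\Phi^{-1}$ is a finite sum of eigenfunctions of $\Phi(\Omega)$.
\item On $\dO$, the pair $(f,\partial_yf)$ equals $(0,\varepsilon p)$ if $\kappa=1$, and $(\varepsilon p,0)$ if $\kappa=0$.
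\end{enumerate}
\end{proposition}

\begin{proof}
Choose an even integer $s=2m-2\ge k+2$. Let $\cH$ be the real Hilbert space of holomorphic functions in $H^{s+1}(\Omega)$. For small $\psi\in\cH$, the map $\Phi=\mathrm{Id}+\psi$ is an embedding of $\bO$, because $\psi$ has a small Lipschitz constant. Composition with $\Phi$ preserves both boundary conditions, and transforms the operator $-\Delta$ of $\Phi(\Omega)$ into
$$
A_\psi=-\rho^{-1}\Delta\,,\qquad \rho=|1+\psi'|^2\in H^s(\Omega)\,.
$$
This is an operator of the form \eqref{E-A}, with $a=\mathrm{Id}$.\smallskip

\emph{Step~1. Reduction to an equation on $\dO$.} Given a function $h$, define
\begin{equation}\label{E-fq}
\left\{
\begin{array}{lll}
f=G(\rho h)\,,& q=\varepsilon p\,,&\text{if } \kappa=1\,,\\[4pt]
f=G(\rho h)+\varepsilon Kp\,,\quad& q=-\varepsilon\,\partial_y(Kp)|_{\dO}\,,\quad&\text{if } \kappa=0\,.
\end{array}
\right.
\end{equation}
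In both cases, $-\Delta f=\rho h$, and Property~3 is equivalent to
\begin{equation}\label{E-bdry}
T(\rho h)=q\,.
\end{equation}
When it holds, $f$ satisfies the boundary condition and $A_\psi f=h$. If, in addition, $h$ is a finite sum of eigenfunctions of $A_\psi$, then so is $f$. We therefore look for such a sum $h$, close to $h_0$, and for a small $\psi$, which solve \eqref{E-bdry}.\smallskip

\emph{Step~2. Solving the equation with a given error.} For $v\in C_c^\infty(\Omega)$, let
$$
h(\psi,v)=\left\{
\begin{array}{ll}
-G\big(\rho\,\Delta(h_0+v)\big)\,,\quad&\text{if } \kappa=1\,,\\[4pt]
h_0+v\,,&\text{if } \kappa=0\,.
\end{array}
\right.
$$
In both cases, $h(0,v)=h_0+v$. The function $h(\psi,v)$ satisfies the boundary condition, and $A_\psi h(\psi,v)$ is an element of $H^s$ with compact support in $\Omega$. Hence $h(\psi,v)$ lies in the domain of $A_\psi^m$. When $v$ is restricted to a finite dimensional space $\cV\subset C_c^\infty(\Omega)$, the function $(1+A_\psi)^mh(\psi,v)\in L^2$ is bounded and continuous in $(\psi,v)$ near $(0,0)$.

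Let $\cE=H^{s+1}(\Omega)\cap H^1_0(\Omega)$ if $\kappa=1$, and $\cE=H^{s+1}(\Omega)$ if $\kappa=0$. Let $\cY=H^{s+\frac12+\kappa}(\dO)$. By Hardy's inequality and Lemma~\ref{L-S}, Assertion~1, the formula
$$
\Psi(\psi,v,e)=T\big(\rho\,(h(\psi,v)-e)\big)
$$
defines a continuous polynomial map from $\cH\times\cV\times\cE$ to $\cY$. It vanishes at the origin.\smallskip

\emph{Claim: One can choose $\cV$ so that the differential of $\Psi$ with respect to $(\psi,v)$, at the origin, is onto.}

The differential in the direction $\psi$ is
$$
S_c\,\tau-\kappa\,TG\big((\Delta h_0)\,K\tau\big)\,,\qquad\text{where } c=h_0/y^\kappa,\quad \tau=2\re\psi'\big|_{\dO}\,.
$$
The function $c$ is smooth, and equals $-1$ on $\dO$. By Lemma~\ref{L-S}, Assertion~2, $S_c$ is a Fredholm operator from $H^{s-\frac12}(\dO)$ to $\cY$. The second term is a smoothing operator in $\tau$, because $\Delta h_0$ has compact support.

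Moreover, the functions $2\re\psi'|_{\dO}$ fill a subspace of finite codimension in $H^{s-\frac12}(\dO)$. Indeed, finitely many linear conditions on $\tau$ ensure that $K\tau$ has a single valued harmonic conjugate, which we normalize to vanish at a given point. Finitely many further conditions ensure that the resulting holomorphic function has a primitive.

The range of the differential with respect to $\psi$ thus has finite codimension in $\cY$, and hence is closed. The differential in the direction $v$ is $Tv$. If a distribution $\tau$ on $\dO$ annihilates $T\big(C_c^\infty(\Omega)\big)$, then its harmonic extension vanishes by \eqref{E-green}, and $\tau=0$. The space $T\big(C_c^\infty(\Omega)\big)$ is therefore dense in $\cY$, and the claim follows.\smallskip

By the implicit function theorem, there is a continuous map $(e,q)\mapsto(\psi,v)$, defined near the origin of $\cE\times\cY$ and vanishing at the origin, such that
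\begin{equation}\label{E-ift}
\Psi(\psi,v,e)=q\,.
\end{equation}

\emph{Step~3. The fixed point.} Let $B$ be a small closed ball with center $0$ in $\cE$, and let $q$ be given by \eqref{E-fq}, with $\varepsilon$ small. For $e\in B$, take the solution $(\psi,v)$ of \eqref{E-ift}, and set
$$
R_\Lambda(e)=\big(1-\chi(A_\psi/\Lambda)\big)\,h(\psi,v)\,.
$$
By Lemma~\ref{L-trunc}, the map $R_\Lambda:B\to\cE$ is continuous, and
$$
\|R_\Lambda(e)\|_{H^{s+2}}\le C\,,\qquad \|R_\Lambda(e)\|_{H^{s+1}}\le C\Lambda^{-1/2}.
$$
For large $\Lambda$, Schauder's theorem provides a fixed point $e\in B$. The function
$$
h=h(\psi,v)-e=\chi(A_\psi/\Lambda)\,h(\psi,v)
$$
is then a finite sum of eigenfunctions of $A_\psi$, and it solves \eqref{E-bdry}. This gives Properties~2 and 3.

When $\varepsilon$ and the radius of $B$ tend to zero, $\psi\to0$ and $h\to h_0$ in $H^{s+1}$, and $f\to u$ in $H^{s+2}$. This gives Property~1. It also allows us to assume that $b=h/y^\kappa$, which is close to $-1$ on $\dO$, does not vanish there.\smallskip

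\emph{Step~4. Smoothness.} The function $\sigma=\log\rho$ is harmonic, and $\rho$, $h$, $f$ are smooth in the open set $\Omega$. Assume that $\sigma\in H^t(\Omega)$ for some integer $t\ge s$. We show that $\sigma\in H^{t+1}(\Omega)$.

We have $\rho\in H^t$. By elliptic regularity for the equation $-\Delta\phi=\lambda\rho\,\phi$, we have $h,f\in H^{t+2}$, and hence $b\in H^{t+1}$. Let $D=\theta(y)\,\partial_x$. By Property~3, the function $Df$ has smooth Cauchy data. Since $Df=K(Df|_{\dO})-G(\Delta Df)$, the function $T(\Delta Df)$ is smooth. On the other hand, differentiating $(\partial_x^2+\partial_y^2)f=-J\rho h$ with respect to $x$, we find that
$$
-\Delta Df=y^\kappa\rho\,\big(b\,D\sigma+Db+b\,D\log J\big)\quad\text{modulo } C_c^\infty(\Omega)\,.
$$
Let $\tau=\partial_x\sigma|_{\dO}\in H^{t-\frac32}(\dO)$. Since $\Delta D\sigma\in C_c^\infty(\Omega)$, the difference $D\sigma-K\tau$ is smooth on $\bO$. Consequently,
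$$
-\Delta Df=y^\kappa\big(\rho\,b\,K\tau+w\big)\,,\qquad\text{with } w\in H^t(\Omega)\,.
$$
By Lemma~\ref{L-S}, Assertion~1, we obtain $S_{\rho b}\,\tau\in H^{t+\frac12+\kappa}(\dO)$. Assertion~3 of the same lemma gives $\tau\in H^{t-\frac12}(\dO)$. Hence $\sigma|_{\dO}\in H^{t+\frac12}(\dO)$, and $\sigma\in H^{t+1}(\Omega)$.

By induction, $\sigma$ and $f$ are smooth on $\bO$. The relation $\Phi''=\Phi'\,\partial_z\sigma$, where $z$ is the coordinate of $\mathbb{C}$, shows that $\Phi$ is smooth on $\bO$ as well.
\end{proof}

\subsection{Nodal domains near the boundary}

\begin{corollary}\label{C-dom}
There are smooth embeddings $\Phi:\bO\to\R^2$, arbitrarily close to the identity in the $C^\infty$ topology, such that some finite sum of eigenfunctions of $\Phi(\Omega)$ has infinitely many traps.
\end{corollary}

\begin{proof}
Choose a component of $\dO$, with length $\ell$. Let $p(x)=p_0(2\pi x/\ell)$ on this component, and $p=0$ on the other ones. Fix $\delta>0$ such that $\partial_y^{2+\kappa}u\ge\frac34$ in the part $0\le y\le\delta$ of its collar. Apply Proposition~\ref{P-dom}, with $k$ arbitrary, with $\gamma$ so small that $\partial_y^{2+\kappa}f\ge\frac12$ there, and with $\varepsilon\|p\|_{C^0}<\delta^2/12$.

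In the Dirichlet case, both $f$ and $\Delta f$ vanish on $\dO$, so that $\partial_y^2f=0$ on $\dO$. In either case, Taylor's formula gives
$$
\frac{f(x,y)}{y^\kappa}\ge\varepsilon\,p(x)+\frac{y^2}{12}\quad\text{for } 0\le y\le\delta\,,
$$
with equality when $y=0$. The sets
$$
B_i=\{t_{i+1}<2\pi x/\ell<t_i\,,\ 0\le y<\delta\}
$$
are open in $\bO$, and pairwise disjoint. The function $f/y^\kappa$ is positive on $\overline{B_i}\setminus B_i$, and $f$ is negative somewhere in $B_i$. The sets $\Phi(B_i)$ are therefore traps of $f\circ\Phi^{-1}$.
\end{proof}

\section{Generic metrics and generic domains}\label{S-gen}

We now prove Theorem~\ref{T-main}. In case (c), we identify the Laplacian of $\Phi(\Omega_0)$ with that of the pulled back Euclidean metric on $M=\bO_0$. This metric depends continuously on $\Phi$.\medskip

\emph{Assertion~1.} Let $\cX_\infty\subset\cX$ be the set on which some finite sum of eigenfunctions has infinitely many traps. In cases (a) and (b), it is dense by Subsection~\ref{SS-metric}. In case (c), the embeddings whose image has an analytic boundary are dense. To see this, approximate the boundary curves by partial sums of their Fourier series, and extend the displacement by means of a collar. Composing with the embeddings of Corollary~\ref{C-dom}, we conclude that $\cX_\infty$ is dense.\medskip

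\emph{Assertions~2 and 3.} Given $F$ and an integer $j\ge1$, let $\cX_j$ be the set of elements of $\cX$ for which there exists $n\ge j$ such that $\lambda_n<\lambda_{n+1}$, and such that $\cL_n$ contains a function with more than $jF(n)$ traps. By Lemma~\ref{L-stab}, the set $\cX_j$ is open. It contains $\cX_\infty$, because a finite sum of eigenfunctions belongs to $\cL_n$ for all large $n$, and because $\lambda_n<\lambda_{n+1}$ for infinitely many $n$. Hence $\cX_j$ is open and dense.

Taking $F(n)=n$ and $j=1$, we obtain Assertion~2. For general $F$, the set $\bigcap_j\cX_j$ is residual, and $\limsup\nu_n/F(n)=\infty$ on this set. This proves Assertion~3.\hfill\qed

\begin{remark}\label{R-flat}
One part of Sturm's theory does hold in all dimensions: a nonzero finite sum of eigenfunctions $f$ cannot vanish to infinite order at an interior point (for $d=1$, see \cite[Section~2]{BH-G}). Indeed, each spectral component of $f$ is obtained by applying a polynomial in $\Delta_g$ to $f$. It would also vanish to infinite order, and hence identically, by Aronszajn's theorem \cite{Aro}. Some assumption on $u$ is therefore necessary in Theorem~\ref{T-real}. We do not know whether it suffices to assume that $du$ has no zero of infinite order.
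\end{remark}

\end{document}
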